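\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathbf e}

\title{Sparse graphs with the most spanning trees are almost regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An old conjecture states that if a graph has the most spanning trees among all graphs with $n$ vertices and $m\ge n$ edges, then its degrees differ by at most one. For large $n$ we prove this whenever $m\le n^2/20$ or $m\ge 2n^2/5$. In the first range we also show that parallel edges never help, so D-optimal designs with blocks of size two are regular graph designs whenever $n$ divides $2m$. We then determine asymptotically the least average effective resistance of a graph with average degree $d$, for every integer $d\ge4$, a quantity left open by Johnson and Walters.
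\end{abstract}

\section{Introduction}\label{sec:intro}

For a multigraph $G$, let $\tau(G)$ be its number of spanning trees. We call $G$ \textit{optimal} if it maximizes $\tau$ among multigraphs with the same numbers of vertices and edges. A simple graph is \textit{$t$-optimal} if it does so among simple graphs. A multigraph is \textit{almost regular} if its maximum and minimum degrees differ by at most one. This paper concerns the conjecture that every $t$-optimal graph with $n$ vertices and $m\ge n$ edges is almost regular.

The conjecture goes back to Leggett and Bedrosian \cite{LB} and to Boesch's work on network reliability \cite{Boesch}; see the surveys \cite{BSS,Romero}. It also arose in statistics. A block design with blocks of size two is a multigraph, and it is D-optimal exactly when that multigraph is optimal. John and Mitchell \cite{JM} conjectured that when regular graph designs exist, an optimal design is found among them. We refer to Bailey and Cameron \cite{BC} for this point of view.

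Earlier exact results lie at the ends of the range of $m$, or at special values. The $t$-optimal graphs are known when $m-n$ is small \cite{BLS,Wang} and in many cases where the complement has $O(n)$ edges \cite{KC,GM,PR}. Almost regular complete multipartite graphs are $t$-optimal \cite{Cheng,PR}. Multigraphs with $n$ fixed and $m$ large were treated in \cite{CMW}. For $d$-regular graphs McKay \cite{McKay83} found the largest exponential growth rate of $\tau$, but a growth rate cannot detect a single vertex of the wrong degree. As far as we know, there was no fixed $d\ge3$ for which the conjecture had been proved for $m=dn/2$ and all large $n$.

Regularity should not be taken for granted, since other measures of connectivity can favor vertices of very large degree. The graph $K_{2,n-2}$ maximizes algebraic connectivity for its order and size, as conjectured by Kolokolnikov \cite{Kol} and recently proved in \cite{CWZ,CJKR,ZLRL}. Johnson and Walters \cite{JW} showed that cubic graphs do not minimize the average effective resistance at average degree $3$.

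Our argument resembles the method by which Byrne, Desai and Tait \cite{BDT}, building on \cite{TT,CDT}, find sparse graphs of maximum spectral radius. They first bound the Perron weights using the eigenvalue equation at an extreme vertex. They then apply the equation a second time to express each weight in terms of degrees, to one more order than the leading term. Finally they move edges and read off the gain from these estimates. We borrow the ideas of starting from an extreme weight and of moving edges, with effective resistances in place of Perron weights. Perron weights grow with the degree, which produces dominating vertices. Resistances fall with the degree, which produces regularity.

After fixing notation and stating the results, we treat spanning trees in Section \ref{sec:trees} and average resistance in Section \ref{sec:res}. Section \ref{sec:end} describes what remains open.

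\subsection{Notation}

Multigraphs have no loops, and graphs are simple. Degrees $d(v)$ are counted with multiplicity, and $\Delta,\delta$ are the maximum and minimum degrees. We write $L=L(G)$ for the Laplacian, $L^+$ for its pseudoinverse, and $\e_a$ for the unit vector at $a$. Put $\chi_{ab}=\e_a-\e_b$. In a connected multigraph the \textit{effective resistance} is $R(a,b)=\chi_{ab}^TL^+\chi_{ab}$. For an edge $f=ab$ we also write $\chi_f$ and $R(f)$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise, and $t^+=\max\{t,0\}$ for real $t$.

We use the following standard facts about a connected multigraph $G$ (see \cite{LP}). Let $G'$ be obtained by adding ($s_i=1$) or deleting ($s_i=-1$) edges $f_1,\dots,f_k$. The matrix-tree theorem gives
\begin{equation}\label{eq:det}
\tau(G')/\tau(G)=\det(I+SY),\qquad S=\operatorname{diag}(s_i),\quad Y_{ij}=\chi_{f_i}^TL^+\chi_{f_j}.
\end{equation}
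Thus adding $ab$ multiplies $\tau$ by $1+R(a,b)$, deleting $e$ multiplies it by $1-R(e)$, and contracting $e$ multiplies it by $R(e)$. Deleting an edge cannot decrease a resistance, and contracting one cannot increase it. We have
\begin{equation}\label{eq:sums}
\sum_{f\in E}R(f)=n-1,\qquad \sum_{f\in E}(\chi_e^TL^+\chi_f)^2=R(e),\qquad \sum_{x\in V}R(a,x)=nL^+_{aa}+\tr L^+.
\end{equation}
Finally, for every $\chi\perp\mathbf 1$ and every $\varphi$,
\begin{equation}\label{eq:dir}
\chi^TL^+\chi\ge2\chi^T\varphi-\varphi^TL\varphi.
\end{equation}
In particular $R(a,b)\ge 1/d(a)+1/d(b)$ for distinct nonadjacent $a,b$.

\subsection{Main results}

We begin with spanning trees. Adding an edge is worth more when the resistance between its ends is large, and to first order this resistance is $1/d(a)+1/d(b)$. So edges should move towards vertices of small degree. When two degrees differ by exactly two, however, the gain has the same order as the second-order corrections, and these depend on the surrounding graph. Our main theorem says that the gain still wins.

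\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that, if $n\ge n_0$ and $n\le m\le n^2/20$, then every optimal multigraph with $n$ vertices and $m$ edges is simple and almost regular. Consequently every $t$-optimal graph with these parameters is almost regular.
\end{theorem}

The same estimates handle the dense end of the range.

\begin{theorem}\label{thm:dense}
If $n$ is large enough and $m\ge 2n^2/5$, then every $t$-optimal graph with $n$ vertices and $m$ edges is almost regular.
\end{theorem}

Here are three consequences, all for large $n$.
\begin{itemize}
\item \textit{Regular graphs.} If $2\le d\le n/10$ is an integer and $dn$ is even, then every $t$-optimal graph with $dn/2$ edges is $d$-regular.
\item \textit{Block designs.} Consider a D-optimal design with $n$ treatments and $m$ blocks of size two, where $n\le m\le n^2/20$. It has no repeated block, and its replications differ by at most one. If $n\mid 2m$, it is a regular graph design. This proves the John--Mitchell conjecture for the D-criterion with these parameters.
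\item \textit{Reliability.} A uniformly most reliable graph is one that is most likely to stay connected under independent edge failures, for every failure probability. Letting that probability tend to $1$ shows that such a graph is $t$-optimal. So it is almost regular in both ranges above.
\end{itemize}

We next consider the A-criterion, which is the average resistance
$$\overline R(G)=\binom n2^{-1}\sum_{\{a,b\}}R(a,b)=\frac{2\tr L^+}{n-1}.$$
Here the best very sparse graphs resemble stars \cite{BC}. Johnson and Walters \cite{JW} studied the limiting minimum of $\overline R$ at a fixed average degree $d$. Their bounds are close for large $d$ but do not meet. We show that their improvement on cubic graphs has no analogue at any larger integer degree.

\begin{theorem}\label{thm:res}
Let $d\ge4$ be real. Every connected multigraph $G$ with $n\ge2$ vertices and at most $dn/2$ edges satisfies
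$$\overline R(G)\ge\frac{2(d-1)}{d(d-2)}-\frac3{\sqrt n}.$$
For each integer $d\ge4$, random $d$-regular graphs attain this bound asymptotically.
\end{theorem}

\section{Spanning tree results}\label{sec:trees}

Until subsection \ref{sub:dense}, $G$ is an optimal multigraph with $m\ge n\ge2$. It is connected, and no multigraph with $n$ vertices and at most $m$ edges has more spanning trees. The proof of Theorem \ref{thm:main} has three steps.
\begin{itemize}
\item[1.] Bound resistances from above, using an edge of largest resistance at a given vertex.
\item[2.] Bound resistances from below in terms of degrees.
\item[3.] Replace an edge $uw$ and a typical edge $xx'$ by $vx$ and $wx'$, and compare.
\end{itemize}
The move in step 3 transfers one unit of degree from $u$ to $v$. Passing through $xx'$ makes it effective even when $u$ and $v$ are close together. We carry out steps 2 and 3 separately for large $\Delta$ and for bounded $\Delta$.

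\subsection{Common features of the optimal multigraphs}

\begin{lemma}\label{lem:basic}
The multigraph $G$ has no bridge. For every edge $e$ and all vertices $a,b$, we have $R(a,b)\le R(e)/(1-R(e))$.
\end{lemma}
\begin{proof}
Since $m\ge n$, some edge is not a bridge. If there is also a bridge, then by connectivity some bridge $ab$ meets a non-bridge $ac$. In $G-ac$ we have $R(b,c)=R(a,c)+1$, so replacing $ac$ by $bc$ increases $\tau$, a contradiction. The second claim follows from
$$\tau(G)\ge\tau(G-e+ab)\ge\tau(G)(1-R(e))(1+R(a,b)).\qedhere$$
\end{proof}

Fix a vertex $u$. For $v\ne u$, let $g_v(w)=\chi_{wu}^TL^+\chi_{vu}$. This is the potential at $w$ when $u$ is grounded and a unit current enters at $v$. Thus $g_v(v)=R(u,v)$ and
\begin{equation}\label{eq:current}
\sum_{uw\in E}g_v(w)=1,
\end{equation}
where the sum is over the edges at $u$. The next lemma is a case of Fedorov's exchange formula \cite{Fedorov}. With \eqref{eq:current}, it plays the part of the eigenvalue equation in \cite{BDT}.

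\begin{lemma}\label{lem:local}
For every edge $uw$ and every vertex $v\ne u$,
$$(1-R(u,w))R(u,v)\le 2g_v(w)-g_v(w)^2.$$
\end{lemma}
\begin{proof}
Write $R=R(u,w)$, $r=R(u,v)$ and $g=g_v(w)$. Delete $uw$ and add $vw$, adding nothing if $v=w$. By \eqref{eq:det}, $\tau$ is multiplied by
$$(1-R)(1+R+r-2g)+(R-g)^2=1+(1-R)r-2g+g^2,$$
and this is at most $1$.
\end{proof}

For $k\ge4$ define
$$\rho(k)=\frac{2k-3}{k(k-2)}=1-\frac{(k-1)(k-3)}{k(k-2)},\qquad U(k)=\frac{(2k-1)(k-2)}{k(k-1)(k-3)}.$$

\begin{lemma}\label{lem:upper}
Suppose that $d(u)=k\ge4$. Then:
\begin{itemize}
\item[(a)] $R(u,w)\le\rho(k)$ for every edge $uw$;
\item[(b)] $R(u,v)\le U(k)$ for every vertex $v$;
\item[(c)] $R(u,v)\le \frac2k-\frac1{k^2+3}$ if at least two edges join $u$ and $v$;
\item[(d)] $R(e)\le \frac k{3k-6}$ for every edge $e$ of $G$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $uv$ be an edge at $u$ of largest resistance $r$. Sum Lemma \ref{lem:local} over the other $k-1$ edges at $u$. By \eqref{eq:current} and the Cauchy--Schwarz inequality,
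$$(k-1)(1-r)r\le2(1-r)-\frac{(1-r)^2}{k-1}.$$
Since $uv$ is not a bridge, we may divide by $1-r$, and this gives $r\le\rho(k)$.

(b) Assume $v\ne u$. Summing over all edges at $u$ and using (a) gives $k(1-\rho(k))R(u,v)\le2-1/k$, which is the claim.

(c) Let $r=R(u,v)\le1/2$. Summing over all edges at $u$ except two copies of $uv$ gives $h(r)\le0$, where
$$h(t)=\frac{(k-1)(k-3)}k\,t-2(1-2t)+\frac{(1-2t)^2}{k-2}.$$
On $[0,1/2]$ we have $0<h'(t)\le k+3/k$. Also $h(2/k)=\frac{k^2-2k+4}{k^2(k-2)}\ge\frac1k$. Hence $(k+3/k)(2/k-r)\ge1/k$.

(d) Take an edge $uw$. By \eqref{eq:current}, another edge $uw'$ has $g_w(w')\le(1-R(u,w))/(k-1)$. Form $G^*$ by moving these two edges from $u$ to a new vertex $u'$ and adding the edge $uu'$. With the row and column of $u$ removed, $L(G^*)$ is obtained from $L(G)$ by adding a border $-(\e_w+\e_{w'})$ and a diagonal entry $3$. Taking the Schur complement,
$$\frac{\tau(G^*)}{\tau(G)}=3-R(u,w)-R(u,w')-2g_w(w')\ge1+(1-\rho(k))\frac{2k-4}{k-1}=\frac{3k-6}k.$$
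Since $G=G^*/uu'$, the resistance of $e$ in $G^*$ is at least $R(e)$. The multigraph $G^*/e$ has $n$ vertices and at most $m$ edges. So $\tau(G)\ge\tau(G^*/e)\ge R(e)\tau(G^*)$.
\end{proof}

\subsection{Resistance estimates for large degree}

In this subsection $\Delta$ is sufficiently large, and all implied constants are absolute. The first lemma does not use optimality.

\begin{lemma}\label{lem:expand}
Suppose that $R(a,b)=2/\Delta+O(\Delta^{-2})$ for all $a\ne b$. Let $G'$ be obtained from $G$ by at most four edge additions and deletions. Then, with $\|\cdot\|_F$ the Frobenius norm,
$$\log\frac{\tau(G')}{\tau(G)}=\sum_{f\text{ added}}R(f)-\sum_{f\text{ deleted}}R(f)-\frac{\|L(G')-L\|_F^2}{2\Delta^2}+O(\Delta^{-3}).$$
\end{lemma}
\begin{proof}
We have $2\chi_{ab}^TL^+\chi_{xy}=R(a,y)+R(b,x)-R(a,x)-R(b,y)$. So the entries in \eqref{eq:det} are $Y_{ij}=\chi_{f_i}^T\chi_{f_j}/\Delta+O(\Delta^{-2})$. Now use $L(G')-L=\sum_is_i\chi_{f_i}\chi_{f_i}^T$ and
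$$\log\det(I+SY)=\tr(SY)-\tfrac12\tr\big((SY)^2\big)+O(\Delta^{-3}).\qedhere$$
\end{proof}

\begin{proposition}\label{prop:large}
Suppose that $m\le n^2/20$. Then $\delta=\Delta-O(1)$, and for every edge $uw$ and every vertex $v$,
$$R(u,w)\ge\frac1{d(v)}+\frac1{d(w)}-\frac{0.96+[v\ne u]}{\Delta^2}-O(\Delta^{-3}).$$
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:basic} and \ref{lem:upper} (a), every resistance is at most $2/\Delta+O(\Delta^{-2})$. As $\delta\le n/10$, a vertex of minimum degree has a non-neighbor, and the resistance between them is at least $1/\delta+1/\Delta$. Hence $\delta=\Delta-O(1)$, and
$$p:=\Delta/n\le1/10+O(\Delta^{-1}).$$
Nonadjacent pairs have resistance at least $2/\Delta$, so by Lemma \ref{lem:basic} every edge has resistance at least $2/(\Delta+2)$. Thus Lemma \ref{lem:expand} applies.

Next we bound $L^+_{aa}$. Put $t=(1-p)/\Delta^2$. Let $\varphi$ equal $1/d(a)+t$ at $a$, equal $t$ at the neighbors of $a$, and vanish elsewhere. Then $\varphi^TL\varphi\le1/d(a)+\Delta^2t^2$ and $\mathbf 1^T\varphi\le(2-p)/\Delta+O(\Delta^{-2})$. Applying \eqref{eq:dir} with $\chi=\e_a-\mathbf 1/n$ gives
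$$L^+_{aa}\ge\frac1{d(a)}+\frac{1-4p+p^2}{\Delta^2}-O(\Delta^{-3}).$$
Let $\bar d=2m/n$. The mean of $1/d(x)$ is at least $1/\bar d$, so \eqref{eq:sums} yields
\begin{align}
\frac1{n-1}\sum_{x\ne a}R(a,x)&=\frac n{n-1}\Big(L^+_{aa}+\frac{\tr L^+}n\Big)\ge\frac1{d(a)}+\frac1{\bar d}+\frac{2-6p+2p^2}{\Delta^2}-O(\Delta^{-3}),\label{eq:avg1}\\
\frac1m\sum_{f\in E}R(f)&=\frac2{\bar d}-\frac{2p}{\Delta^2}+O(\Delta^{-3}).\label{eq:avg2}
\end{align}

Choose uniformly an oriented edge $xx'$ that avoids $u,v,w$, and let $G'=G-uw-xx'+vx+wx'$. Then $\|L(G')-L\|_F^2=8+2[v\ne u]$. By optimality and Lemma \ref{lem:expand},
$$R(u,w)\ge R(v,x)+R(w,x')-R(x,x')-\frac{4+[v\ne u]}{\Delta^2}-O(\Delta^{-3}).$$
All degrees are $\Delta-O(1)$, and only an $O(1/n)$ fraction of the edges is excluded. So the laws of $x$, $x'$ and $xx'$ are within total variation distance $O(\Delta^{-1})$ of the uniform laws on $V\setminus\{v\}$, $V\setminus\{w\}$ and $E$. Resistances between distinct vertices vary by $O(\Delta^{-2})$, so we may take expectations using \eqref{eq:avg1} and \eqref{eq:avg2}, at a cost of $O(\Delta^{-3})$. We obtain
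$$R(u,w)\ge\frac1{d(v)}+\frac1{d(w)}-\frac{10p-4p^2+[v\ne u]}{\Delta^2}-O(\Delta^{-3}).$$
Finally, $10p-4p^2\le0.96+O(\Delta^{-1})$.
\end{proof}

\subsection{Resistance estimates for bounded degree}

Now $\Delta\ge4$ is fixed. Put
$$\beta=\frac{\Delta-1}{\Delta-2},\qquad \omega=U(\Delta)-\frac{2\beta}\Delta=\frac{\Delta^2-2\Delta+2}{\Delta(\Delta-1)(\Delta-2)(\Delta-3)},\qquad \ell=\frac{3(\Delta-2)}{8(\Delta-3)}\,\omega^2.$$
Let $z>0$. For a multigraph $K$ with maximum degree at most $\Delta$, write
$$\Gamma^K=(L(K)+zI)^{-1}=\sum_{j\ge0}(\Delta+z)^{-j-1}(\Delta I-L(K))^j.$$
The matrix $\Delta I-L(K)$ is nonnegative with row sums $\Delta$. So the entries of $\Gamma^K$ lie in $[0,1/z]$, and the terms with $j\ge J$ contribute at most $z^{-1}(\Delta/(\Delta+z))^J$ to each entry. For fixed $z$, it follows that $\Gamma^K_{ab}\to0$ as the distance from $a$ to $b$ grows. Likewise, the effect on $\Gamma^K_{ab}$ of deleting an edge tends to $0$ as the distance from that edge to $a$ grows. We refer to these two facts as \textit{locality}. If $K$ is connected, then $L(K)^+\succeq\Gamma^K$ on $\mathbf 1^\perp$.

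\begin{lemma}\label{lem:radial}
Let $K$ have maximum degree at most $\Delta$, and let $a$ be a vertex.
\begin{itemize}
\item[(a)] We have $\Gamma^K_{aa}\ge(d_K(a)/\beta+2z)^{-1}$.
\item[(b)] If $d_K(v)\le\Delta-1$, $\kappa\ge0$ and $k=d_K(a)+[a=v]$, then
$$\big(L(K)+zI+\kappa\,\e_v\e_v^T\big)^{-1}_{aa}\ge\big(k/\beta+2z+(\kappa-1/\beta)^+\big)^{-1}.$$
\end{itemize}
\end{lemma}
\begin{proof}
Let $t=1/(\Delta-1)$, so that $1-t=1/\beta$. Set $\varphi(b)=t^{\operatorname{dist}(a,b)}$, with $t^\infty=0$. For a positive definite matrix $M$ we have $(M^{-1})_{aa}\ge1/(\varphi^TM\varphi)$. Let $E_i$ count the edges between distances $i$ and $i+1$ from $a$. Then $E_i\le d_K(a)t^{-i}$, so
$$\|\varphi\|^2\le1+\frac{\Delta t^2}{1-t}\le2,\qquad \varphi^TL(K)\varphi=\sum_{i\ge0}E_it^{2i}(1-t)^2\le\frac{d_K(a)}\beta.$$
This proves (a), and also (b) when $v$ is in another component. Otherwise let $j=\operatorname{dist}(a,v)$. The edge missing at $v$ gives $E_i\le kt^{-i}-[i\ge j]\,t^{j-i}$ by induction on $i$. Hence $\varphi^TL(K)\varphi\le(k-\varphi(v)^2)/\beta$, and (b) follows.
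\end{proof}

\begin{proposition}\label{prop:bounded}
Fix $\gamma>0$, and let $n$ be large in terms of $\Delta$ and $\gamma$. Let $e$ be an edge of $G$. Let $v,w$ be vertices with $d_{G-e}(v)\le k$ and $d_{G-e}(w)\le k'$, where $1\le k,k'\le\Delta-1$, and suppose that both degree bounds are strict if $v=w$. Put $\eta=\beta/k$ and $\eta'=\beta/k'$. Then
$$\frac{R(e)}{1-R(e)}\ge\eta+\eta'-\max\Big\{\frac{(\eta-\eta')^2}4,\ \ell\Big\}-\gamma.$$
\end{proposition}
\begin{proof}
Here $o(1)$ denotes a quantity that tends to $0$, uniformly in $G,e,v,w$, when first $n\to\infty$ and then $z\to0$. Let $u^*$ have degree $\Delta$, and write $\Gamma=\Gamma^G$.

\textit{Step 1: choosing a second edge.} Call an edge $f$ \textit{remote} if $|\chi_e^TL^+\chi_f|\le n^{-1/4}$ and $f$ has distance at least $\sqrt{\log n}$ from each of $u^*,v,w,e$. By \eqref{eq:sums} and the degree bound, the proportion of remote edges tends to $1$.

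Put $R_z(f)=\chi_f^T\Gamma\chi_f\le R(f)$. By \eqref{eq:sums} and Lemma \ref{lem:upper} (b), $\tr L^+\le nU(\Delta)\le2n$. Summing over the positive eigenvalues $\lambda$ of $L$, we get
$$\sum_{f\in E}\big(R(f)-R_z(f)\big)=\sum_\lambda\frac z{\lambda+z}\le2zn.$$
The quantity $R(f)-z^{-1/2}(R(f)-R_z(f))$ is at most $1$. Since $n\le m\le\Delta n/2$, its mean over all edges is at least $2/\Delta-o(1)$. Hence some remote edge $f=xx'$ satisfies
\begin{equation}\label{eq:f}
R(f)\ge2/\Delta-o(1),\qquad R_z(f)=R(f)-o(1).
\end{equation}
By locality, $U(\Delta)\ge R(u^*,x)\ge\Gamma_{u^*u^*}+\Gamma_{xx}-o(1)$, and similarly for $x'$. Every diagonal entry of $\Gamma$ is at least $\beta/\Delta-o(1)$, by Lemma \ref{lem:radial} (a). Therefore
\begin{equation}\label{eq:osc}
|\Gamma_{xx}-\Gamma_{x'x'}|\le\omega+o(1).
\end{equation}

\textit{Step 2: deleting $e$ and $f$.} Let $K=G-e-f$ and $\Theta=\Gamma^K$. By \eqref{eq:det},
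\begin{equation}\label{eq:del}
\tau(K)/\tau(G)\ge(1-R(e))(1-R(f))-n^{-1/2}.
\end{equation}
Both resistances are at most $\Delta/(3\Delta-6)\le2/3$ by Lemma \ref{lem:upper} (d), so $K$ is connected. Put
$$\xi=\Theta_{xx}-\Theta_{xx'},\qquad \xi'=\Theta_{x'x'}-\Theta_{xx'},\qquad s=\xi+\xi'.$$
By the maximum principle, each column of $\Theta$ is largest on the diagonal, so $\xi,\xi'\ge0$. The Sherman--Morrison formula gives $\Gamma^{K+f}\chi_f=\Theta\chi_f/(1+s)$. By locality, $\Gamma^{K+f}$ and $\Gamma$ agree on $\{x,x'\}$ up to $o(1)$. So \eqref{eq:f} and \eqref{eq:osc} give
\begin{equation}\label{eq:s}
\frac1{1+s}=1-R(f)+o(1),\qquad \frac{|\xi-\xi'|}{1+s}\le\omega+o(1).
\end{equation}
Our two bounds on $R(f)$ now give $s\ge\frac2{\Delta-2}-o(1)$ and $1+s\le\frac{3(\Delta-2)}{2(\Delta-3)}+o(1)$. Thus
\begin{equation}\label{eq:xi}
1+\max\{\xi,\xi'\}\ge\beta-o(1),\qquad \frac{(\xi-\xi')^2}{4(1+s)}\le\ell+o(1).
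\end{equation}
Name the ends of $f$ so that $(\xi-\xi')(\eta-\eta')\le0$.

\textit{Step 3: adding $vx$ and $wx'$.} Let $G'=K+vx+wx'$, and let $B$ have columns $\chi_{vx},\chi_{wx'}$. By \eqref{eq:det}, $\tau(G')/\tau(K)\ge\det(I+B^T\Theta B)$. By locality,
$$I+B^T\Theta B=N+\Theta_{xx'}\begin{pmatrix}1&1\\1&1\end{pmatrix}+o(1),\qquad N=\begin{pmatrix}1+\xi+\Theta_{vv}&\Theta_{vw}\\ \Theta_{vw}&1+\xi'+\Theta_{ww}\end{pmatrix},$$
where the error tends to $0$ for fixed $z$. The middle term is positive semidefinite, so $\tau(G')/\tau(K)\ge\det N-o(1)$.

Suppose that $\xi\ge\xi'$, and put $\kappa=1/(1+\xi)$. Then $\kappa\le1/\beta+o(1)$ by \eqref{eq:xi}. The Sherman--Morrison formula and Lemma \ref{lem:radial} give
$$\det N=(1+\xi+\Theta_{vv})\Big(1+\xi'+\big(L(K)+zI+\kappa\,\e_v\e_v^T\big)^{-1}_{ww}\Big)\ge(1+\xi+\eta)(1+\xi'+\eta')-o(1).$$
If $\xi<\xi'$, the same bound follows by exchanging the roles of the two rows. Combining it with \eqref{eq:del}, \eqref{eq:s} and $\tau(G')\le\tau(G)$, we get
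\begin{align*}
\frac1{1-R(e)}+o(1)&\ge\frac{(1+\xi+\eta)(1+\xi'+\eta')}{1+s}\\
&=1+\eta+\eta'+\frac{(s-\eta-\eta')^2-(\xi-\xi'+\eta-\eta')^2}{4(1+s)}.
\end{align*}
By our naming of the ends of $f$, the last square is at most $\max\{(\xi-\xi')^2,(\eta-\eta')^2\}$. The claim now follows from \eqref{eq:xi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Whenever $\delta\le\Delta-2$, connectivity lets us choose an edge $uw$ and a vertex $v$, possibly equal to $w$, with
\begin{equation}\label{eq:choice}
d(u)=\Delta,\qquad d(w)\le\Delta-1,\qquad d(v)\le\Delta-2.
\end{equation}
We take a large absolute constant $\Delta_0$, and then take $n_0$ large in terms of $\Delta_0$.

\textit{Case 1: $\Delta\ge\Delta_0$.} If $\delta\le\Delta-2$, then \eqref{eq:choice} and Proposition \ref{prop:large} give
$$R(u,w)\ge\frac1{\Delta-2}+\frac1{\Delta-1}-\frac{1.96}{\Delta^2}-O(\Delta^{-3})\ge\frac2\Delta+\frac{1.04}{\Delta^2}-O(\Delta^{-3}).$$
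This contradicts Lemma \ref{lem:upper} (a), since $\rho(\Delta)=2/\Delta+1/\Delta^2+O(\Delta^{-3})$. Now suppose that $u,w$ are joined by parallel edges, where $d(u)=j\ge d(w)$. Proposition \ref{prop:large} with $v=u$ gives $R(u,w)\ge2/j-0.96/\Delta^2-O(\Delta^{-3})$. This contradicts Lemma \ref{lem:upper} (c).

\textit{Case 2: $4\le\Delta<\Delta_0$.} Only finitely many strict inequalities occur below, so one small $\gamma$ serves in every use of Proposition \ref{prop:bounded}. If $\Delta=4$, then $\beta=3/2$ and $\ell=25/192$. If $\Delta\ge5$, put $P(\Delta)=(\Delta-1)(\Delta-2)^2(\Delta-3)$. Then
\begin{equation}\label{eq:ell}
\ell P(\Delta)=\frac{3(\Delta-2)(\Delta^2-2\Delta+2)^2}{8\Delta^2(\Delta-1)(\Delta-3)^2}<1.
\end{equation}
Indeed, the value at $\Delta=5$ is $2601/3200$, and for $\Delta\ge6$ it is at most $\frac{3(\Delta-1)(\Delta-2)}{8(\Delta-3)^2}\le\frac56$.

Suppose first that $\delta\le\Delta-2$ and $\Delta\ge5$. Use \eqref{eq:choice}, and apply Proposition \ref{prop:bounded} with $e=uw$ and $k=k'=\Delta-2$. The result contradicts $R(e)\le\rho(\Delta)$, because
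$$\frac{2\beta}{\Delta-2}-\frac{\rho(\Delta)}{1-\rho(\Delta)}=\frac{\Delta^2-6\Delta+6}{P(\Delta)}\ge\frac1{P(\Delta)}>\ell.$$

Suppose next that $\delta\le2$ and $\Delta=4$. As there is no bridge, some vertex $v$ has degree $2$. Let $e=vw$ be an edge.
\begin{itemize}
\item If $d(w)=4$, then $\frac{R(e)}{1-R(e)}\le\frac53$ by Lemma \ref{lem:upper} (a). The proposition with $(k,k')=(1,3)$ gives the lower bound $\frac32+\frac12-\frac14-\gamma>\frac53$.
\item If $d(w)\le3$, then $\frac{R(e)}{1-R(e)}\le2$ by Lemma \ref{lem:upper} (d). The proposition with $(k,k')=(1,2)$ gives the lower bound $\frac32+\frac34-\frac9{64}-\gamma>2$.
\end{itemize}
Both are contradictions, so $G$ is almost regular.

Now suppose that $e=vw$ has a parallel edge, and let $j=\max\{d(v),d(w)\}\in\{\Delta-1,\Delta\}$. The proposition with $k=k'=j-1$ gives
\begin{equation}\label{eq:par}
\frac{R(e)}{1-R(e)}\ge\frac{2\beta}{j-1}-\ell-\gamma.
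\end{equation}
We check that \eqref{eq:par} fails for every $j$.
\begin{itemize}
\item If $j=3$, then $\Delta=4$. The left side is at most $1$, since $R(e)\le1/2$, while $\beta-\ell>1$.
\item If $j=4$, the left side is at most $\frac{17}{21}$ by Lemma \ref{lem:upper} (c). But $2\beta/3-\ell$ equals $\frac{167}{192}$ when $\Delta=4$, and exceeds $\frac89-\frac1{72}=\frac78$ when $\Delta=5$.
\item If $j\ge5$, the left side is at most $\frac2{j-2}-\frac j{(j-2)(j^2+3)}$ by Lemma \ref{lem:upper} (c). From $\beta\ge j/(j-1)$ and \eqref{eq:ell},
$$\frac{2\beta}{j-1}-\ell\ge\frac2{j-2}-\frac2{(j-2)(j-1)^2}-\frac1{P(j)}.$$
Multiplying the subtracted terms by $j(j-2)$, it suffices to note that
$$\frac{j^2}{j^2+3}\ge\frac{25}{28}>\frac58+\frac5{24}\ge\frac{2j}{(j-1)^2}+\frac j{(j-1)(j-2)(j-3)}.$$
\end{itemize}
Hence $G$ is simple.

\textit{Case 3: $\Delta\le3$.} There is no bridge, so $\delta\ge2$ and $G$ is almost regular. If $G$ has parallel edges, then every resistance is at most $1$ by Lemma \ref{lem:basic}. For large $n$ there are two vertices at distance at least $6$. They are separated by six disjoint edge cuts of sizes at most $3,6,12,12,6,3$. By the Nash-Williams inequality \cite{LP}, their resistance is at least the sum of the reciprocals of these sizes, which is $7/6$. So $G$ is simple.

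Since the maximum over multigraphs is attained by simple graphs, every $t$-optimal graph is optimal. This proves the last assertion of the theorem. \qed

\subsection{Dense graphs}\label{sub:dense}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $G$ be $t$-optimal. The inequality of Lemma \ref{lem:basic} still holds, by the same proof, when $a,b$ are nonadjacent and $R(e)<1$. By \eqref{eq:sums}, some edge has $R(e)\le(n-1)/m$. So nonadjacent vertices satisfy
$$\frac1{d(a)}+\frac1{d(b)}\le\frac5{2n}+O(n^{-2}),$$
and hence $\delta\ge2n/3-O(1)$. The Laplacian of the complement has norm at most $2(n-\delta)$. Thus every nonzero eigenvalue of $L$ is at least $2\delta-n$.

Let $A$ be the adjacency matrix. For $a\ne b$, put $\varphi=\e_a/d(a)-\e_b/d(b)$ and $q=A\varphi$. Then $q\perp\mathbf 1$ and $\chi_{ab}=L\varphi+q$, so
\begin{equation}\label{eq:second}
R(a,b)=\frac1{d(a)}+\frac1{d(b)}-\frac{2A_{ab}}{d(a)d(b)}+q^TL^+q,\qquad 0\le q^TL^+q\le\frac{\|q\|^2}{2\delta-n}=O(n^{-2}).
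\end{equation}

Suppose that $d(u)=\Delta$ and $d(v)=\delta\le\Delta-2$. Then $u$ has a neighbor $w\ne v$ that is not adjacent to $v$. By the inequality of Lemma \ref{lem:basic}, $R(v,w)\le R(u,w)+O(n^{-2})$. So \eqref{eq:second} gives $\Delta-\delta=O(1)$. Hence $\delta\ge4n/5-O(1)$, and Lemma \ref{lem:expand} applies.

Any two neighborhoods now differ in at most $2n/5+O(1)$ vertices, and $2\delta-n\ge3n/5-O(1)$. So $q^TL^+q\le\frac2{3\Delta^2}+O(n^{-3})$ in \eqref{eq:second}. Therefore
$$R(v,w)-R(u,w)\ge\frac{2+2-2/3}{\Delta^2}-O(n^{-3}).$$
The graph $G'=G-uw+vw$ is simple, and $\|L(G')-L\|_F^2=6$. Lemma \ref{lem:expand} gives $\log(\tau(G')/\tau(G))\ge\frac1{3\Delta^2}-O(n^{-3})>0$, a contradiction.
\end{proof}

\section{Average resistance results}\label{sec:res}

In this section $G$ is any connected multigraph, $z>0$, and $\Gamma=(L+zI)^{-1}$. We iterate the local equation indefinitely and turn the resulting weights into a count of edges. The weights below are the diagonal Green function of the universal cover. The equations they satisfy are due to Aomoto \cite{Aomoto} (see also \cite{GVK}), and we include a proof for completeness.

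\begin{lemma}\label{lem:cover}
There are numbers $0<y_v\le\Gamma_{vv}$ for $v\in V$ and $s_e>0$ for $e\in E$ such that
$$zy_v+\sum_{e\ni v}(y_v-s_e)=1\quad\text{for every vertex }v,$$
and such that every edge $e=uv$ has $y_uy_v=s_e(s_e+1)$ and $s_e<\min\{y_u,y_v\}$.
\end{lemma}
\begin{proof}
Consider the following equations, one for each oriented edge:
$$1/\zeta_{u\to v}=1+z+{\sum}'(1-\zeta_{v\to w}),$$
where the sum is over the other edges at $v$. Iteration from $\zeta=0$ is increasing and bounded by $1/(1+z)$, so there is a solution with values in $(0,1)$. Define $1/y_v=z+\sum(1-\zeta_{v\to w})$, summing over all edges at $v$.

For an edge $e=uv$, put $\alpha=\zeta_{u\to v}$ and $\alpha'=\zeta_{v\to u}$. Then $1/\alpha=1/y_v+\alpha'$, and symmetrically for $u$. So $y_v=\alpha/(1-\alpha\alpha')$ and $y_u=\alpha'/(1-\alpha\alpha')$. The numbers $s_e=y_u\alpha=y_v\alpha'$ have all the stated properties.

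It remains to show that $y_v\le\Gamma_{vv}$. Let $T$ be the tree of non-backtracking walks from $v$. For such a walk, let $\psi$ be $y_v$ times the product of $\zeta$ along it. Then $(L(T)+zI)\psi$ is the indicator of the root. Sum this identity over a ball about the root. Since $\psi$ decreases away from the root, we find that $\sum\psi\le1/z$. So we may define $\Psi(b)$ as the sum of $\psi$ over the walks ending at $b$, and then $(L+zI)\Psi=\e_v$. Hence $\Gamma_{vv}=\Psi(v)\ge y_v$.
\end{proof}

The function $F(t)=\frac{t-1}{t(t-2)}=\frac12\big(\frac1t+\frac1{t-2}\big)$ is convex for $t>2$. Its tangent at $d\ge4$ is $c-\mu t/2$, where
$$\mu=\frac1{d^2}+\frac1{(d-2)^2},\qquad c=\frac1d+\frac1{d-2}+\frac1{(d-2)^2}.$$
Since $c\le\frac1d+\frac3{2(d-2)}$, the Cauchy--Schwarz inequality gives $c^2/4\le\mu$.

\begin{lemma}\label{lem:edge}
If $a,b>s>0$ and $ab=s(s+1)$, then $(c-a)^+(a-s)+(c-b)^+(b-s)\le\mu$.
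\end{lemma}
\begin{proof}
Each term is at most $c^2/4\le\mu$, so we may assume that $a,b<c$. With $\sigma=a+b$, the left side is
$$Q_s(\sigma)=(c+s)\sigma-\sigma^2+2s(s+1)-2cs,$$
and $\sigma\ge2r$, where $r=\sqrt{s(s+1)}$. Put $t=1/(r-s)$. Then $t>2$ and $r=F(t)$. So for every $s>0$,
$$Q_s(2r)=2(c-r)(r-s)=2(c-F(t))/t\le\mu.$$
Let $s_1$ be the unique positive root of $c+s=4\sqrt{s(s+1)}$. If $s\ge s_1$, then $Q_s$ is decreasing on $[2r,\infty)$, and we are done. If $s<s_1$, we use
$$\max_\sigma Q_s(\sigma)=(c+s)^2/4+2s(s+1)-2cs.$$
This is convex in $s$. It equals $c^2/4\le\mu$ at $s=0$, and it is at most $\mu$ at $s=s_1$, where the maximum is attained at $\sigma=2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Multiply the equation at $v$ in Lemma \ref{lem:cover} by $(c-y_v)^+$ and sum over $v$. By Lemma \ref{lem:edge},
$$cn-\sum_vy_v\le\sum_v(c-y_v)^+\le nzc^2/4+\mu m\le\mu nz+\mu dn/2.$$
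Since $c-\mu d/2=F(d)$, it follows that
$$\tr L^+\ge\tr\Gamma-1/z\ge nF(d)-\mu nz-1/z.$$
Take $z=(\mu n)^{-1/2}$. As $\mu\le5/16$, we obtain $\overline R(G)\ge2F(d)-4\sqrt{\mu/n}\ge2F(d)-3/\sqrt n$.

Now let $d$ be an integer and let $G$ be a random $d$-regular graph. Its spectral distribution converges to that of the $d$-regular tree \cite{McKay81}. With high probability, its second smallest Laplacian eigenvalue is bounded away from $0$ \cite{Friedman}. So $n^{-1}\tr L^+$ converges in probability to the diagonal Green function of the tree, which is $\frac1d\sum_{i\ge0}(d-1)^{-i}=F(d)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have not proved the almost-regularity conjecture in full. It remains open for $n^2/20<m<2n^2/5$ and for small $n$, and we have not computed $n_0$. The following questions seem the most natural ones to take up next.
\begin{itemize}
\item Does the conjecture hold in the middle range? The constants $1/20$ and $2/5$ are not optimized, but $m\approx n^2/4$ is delicate. In $K_{a,a+2}$, take $u$ in the smaller part and $v,w$ in the larger part. After deleting $uw$, both $R(u,w)$ and $R(v,w)$ equal $(2a+1)/(a^2-1)$. So replacing $uw$ by $vw$ leaves $\tau$ exactly unchanged.
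\item Which almost regular graphs are optimal? For $m=dn/2$, Theorem \ref{thm:main} reduces the problem to $d$-regular graphs. It does not show that the maximizers have the largest possible girth.
\item For integer $d\ge4$ and large $n$, is every graph with $dn/2$ edges and least average resistance exactly $d$-regular? Theorem \ref{thm:res} gives only the limiting value of the minimum. We also do not determine that limit for $d=3$ or for non-integer $d$.
\end{itemize}

\end{document}
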